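# Null Lagrangians and fundamental Lepage forms of higher order: optimal orders and obstructions to naturality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupka proved that a first-order Lagrangian is null exactly when it is the horizontal part of a closed form on the total space, and that this form is unique. We extend this description to every order $r$ by one global linear differential operator. Its values are Lepage forms of the optimal order $2r-1$, and on null Lagrangians they are closed forms of the optimal order $r-1$. We determine exactly when the closed form can be chosen naturally. We prove that no natural fundamental Lepage equivalent exists for second-order field theories, answering a question discussed by Saunders and Crampin. Finally, we give a formula using a connection on the base and determine its uniqueness and exact order in the flat case.

## 1. Introduction

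### Notation

Let $Y\to X$ be a fibred manifold with base dimension $n\ge1$ and fibre dimension $m\ge 1$. Its jet spaces $J^s$ have coordinates $x^i,u^\sigma_I$ and total derivatives $D_i$. Forms are identified with their pull-backs to higher jet spaces. A form has *order $\le s$* if it is defined on $J^s$. Put
$$\theta^\sigma_I=du^\sigma_I-u^\sigma_{Ij}dx^j,\qquad \omega=dx^1\wedge\dots\wedge dx^n,\qquad \omega_j=i_{\partial/\partial x^j}\omega .$$

Let $\Omega^{p,q}$ be the space of forms with $p$ factors $\theta$ and $q$ factors $dx$. Write $\rho_p$ for the component of $\rho$ with $p$ factors $\theta$, and put $h\rho=\rho_0$. A form is *contact* if $h\rho=0$. We have $d=d_H+d_V$, where $d_H=dx^j\wedge D_j$ and $D_j\theta^\sigma_I=\theta^\sigma_{Ij}$.

For $r\ge1$, let $\mathcal L^r$ be the space of Lagrangians $\lambda=L\omega$ of order $\le r$. A Lagrangian is *null* if its Euler–Lagrange form $E(\lambda)=E_\sigma\theta^\sigma\wedge\omega$ vanishes. A *Lepage equivalent* of $\lambda$ is an $n$-form $\rho$ such that $h\rho=\lambda$ and $(d\rho)_1$ involves no $\theta^\sigma_I$ with $|I|>0$. In that case $(d\rho)_1=E(\lambda)$.

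An assignment $\lambda\mapsto\Phi(\lambda)$ of $n$-forms has the *closure property* if $h\Phi(\lambda)=\lambda$ for all $\lambda$, and $d\Phi(\lambda)=0$ for null $\lambda$.

A *linear differential operator* on $\mathcal L^r$ takes values in the forms on some fixed $J^s$. Its value at a point depends linearly on a finite jet of $\lambda$ at the underlying point of $J^r$.

We write $Y_n$ for the trivial bundle $\mathbb R^n\times\mathbb R^m\to\mathbb R^n$, and $o$ for the jet of its zero section at $0$.

### Previous results

Krupka [1, §5] proved that $\lambda\in\mathcal L^1$ is null if and only if $\lambda=h\rho$ for a closed $n$-form $\rho$ on $Y$, and that $\rho$ is unique. The Krupka–Betounes form, or *fundamental Lepage equivalent* [1, 2, 3], extends $\lambda\mapsto\rho$ to a natural operator on all of $\mathcal L^1$. For $n=1$, the Cartan form is natural and has the closure property in every order.

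For higher-order field theories the best results known to me are the following.

* **Individual null Lagrangians.** We shall use this theorem [4, 5, 6]:

  **(K)** *If $\lambda\in\mathcal L^r$ is null, every point of $Y$ has a neighbourhood $V$ such that $\lambda=hd\eta$ for an $(n-1)$-form $\eta$ on $J^{r-1}V$.*

  The theory of variational sequences [6] also gives a global closed representative.

* **Operators with the closure property.** Voicu, Garoiu and Vasian [7] constructed one in a chart, with order at most $4r-2$. Saunders [8] constructed a global one from a connection on $X$, using Anderson's homotopy operators [9]. He notes that its order bound depends on $n$.

* **Naturality.** For $n\ge2$ and $r\ge3$ there is no natural Lepage equivalent ([10]; see [8]). For $r=2$ natural Lepage equivalents do exist. Saunders and Crampin [11] record as open whether one has the closure property, and consider it doubtful. Palese, Rossi and Zanello [12] propose a local candidate. For $n=2$, Urban and Volná [13] solve the problem for a restricted class of Lagrangians and exclude a particular ansatz in general.

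### New results

**Theorem 1.** For every $Y$ and every $r\ge1$ there is a globally defined linear differential operator $\Phi$ on $\mathcal L^r$ with these properties.

1. $\Phi(\lambda)$ is a Lepage equivalent of $\lambda$, of order $\le 2r-1$ and horizontal over $J^{r-1}$.
2. $\lambda$ is null if and only if $\Phi(\lambda)$ is closed. In that case $\Phi(\lambda)$ has order $\le r-1$.

Neither order can be lowered.

For $r=1$, part 2 produces Krupka's closed form. The next theorem says exactly when its canonical character survives in higher order.

**Theorem 2.** One can assign to every null $\lambda\in\mathcal L^r$ a closed $n$-form $\rho$ on $J^{r-1}$ with $h\rho=\lambda$, compatibly with isomorphisms of fibred manifolds, if and only if
$$n=1,\qquad\text{or}\qquad r=1,\qquad\text{or}\qquad (r,m)=(2,1).$$
No linearity or continuity of the assignment is assumed.

The three positive cases are essentially classical. The new assertion is that there are no others.

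**Theorem 3.** Let $n\ge2$ and $m\ge1$. There is no assignment $\Phi$ on the second-order Lagrangians of $Y_n$ such that:

1. $\Phi$ has the closure property;
2. $\Phi$ commutes with the fibred automorphisms preserving $\omega$;
3. for any functions $L_1,\dots,L_N$ on $J^2$, the coefficients of $\Phi((1+\sum t_iL_i)\omega)$ at $o$ are differentiable in $t\in\mathbb R^N$ at $t=0$.

This holds even if $\Phi$ is nonlinear, has no uniform bound on its order, and $\Phi(\lambda)$ is defined only where $\lambda\neq0$.

Condition 3 is weaker than the usual requirement that a natural operator send smooth families to smooth families. Hence **a natural fundamental Lepage equivalent exists if and only if $n=1$ or $r=1$.**

Let $G$ be the group of automorphisms $(x,u)\mapsto(Ax+b,\ cu+P(x))$ of $Y_n$, where $A\in GL_n(\mathbb R)$, $c>0$ and $P$ is polynomial.

**Theorem 4.**

1. A linear connection on $X$ determines, by formula (5) below, a Lepage equivalent $\Delta(\lambda)$ of every Lagrangian. The operator $\Delta$ has the closure property and commutes with isomorphisms whose base maps preserve the connection.
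2. On $Y_n$ with the flat connection, $\Delta$ is the only $G$-equivariant linear differential operator on $\mathcal L^r$ with the closure property.
3. For $r\ge2$, the least $s$ such that this flat operator maps $\mathcal L^r$ to forms on $J^s$ is
$$s=r+n(r-2)+\min(m,n).$$

The existence of an operator as in part 1 is due to Saunders [8]. The formula, the uniqueness and the exact order are new. Parts 2 and 3 give a lower bound for every linear differential operator with the closure property that is built naturally from a connection on the base. In particular, the dependence on $n$ noted in [8] cannot in general be removed within that class.

## 2. Proof of Theorem 1

Put $k=r-1$. We construct a homotopy for the contact forms on $J^k$ that does not leave $J^k$. The filtration method is Rumin's [14].

### 2.1 An algebraic lemma

In a fibred chart, use the coframe $dx^i,e^\sigma_I$ on $J^k$, where $e^\sigma_I=\theta^\sigma_I$ for $|I|<k$ and $e^\sigma_I=du^\sigma_I$ for $|I|=k$. Then
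$$de^\sigma_I=dx^j\wedge e^\sigma_{Ij}\quad(|I|<k),\qquad de^\sigma_I=0\quad(|I|=k).$$
So the forms with constant coefficients in this coframe form a complex $A$. Let $C\subset A$ be the subcomplex of contact forms.

Grade $A$ by the number $p$ of factors $e$, the number $q$ of factors $dx$, and the sum $w\le pk$ of the lengths of the multi-indices. The map $h$ kills the components with $w<pk$. It sends a component with $w=pk$ to forms whose coefficients are homogeneous polynomials of degree $p$ in the derivatives of order $k+1$.

Thus $C$ is graded. Moreover, a smooth form on $J^k$ is contact exactly when its value at each point lies in $C$. The contact $j$-forms are therefore the sections of a subbundle $\mathcal C^j\subset\Lambda^jT^*J^k$.

**Lemma 5.** The sequence $C^{n-1}\to C^n\to C^{n+1}$ is exact.

*Proof.* Let $S=\mathbb R[z_1,\dots,z_n]\otimes\mathbb R^m$, let $S_+$ be its part of degree $\ge k+1$, and put $M=S/S_+$. For an $\mathbb R[z]$-module $N$, let $H^q(N)$ be the cohomology of the Koszul complex $\Lambda(dx)\otimes N$, with differential $\sum dx^j\otimes z_j$. On tensor products over $\mathbb R$, let $z_j$ act by the Leibniz rule.

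Identify $e^\sigma_I$ with $z^I$ in the $\sigma$-th component. The part of $A$ with $p$ factors $e$ then becomes the alternating direct summand of the Koszul complex of $M^{\otimes p}$.

Every module $S\otimes N$ is free. Indeed, the action map $\mathbb R[z]\otimes(\mathbb R^m\otimes N)\to S\otimes N$ is unitriangular for the degree in the first factor. Hence $H^j(S\otimes N)=0$ for $j<n$.

Let $p+q=n$. Apply the sequence $0\to S_+\to S\to M\to0$ in each of the $p$ factors in turn. The connecting maps start in degrees $q,\dots,n-1$, so they are injective. Their composite
$$H^q(M^{\otimes p})\longrightarrow H^n(S_+^{\otimes p})\tag{1}$$
is injective and raises $w$ by $p$.

Let $c\in C^n$ be closed and homogeneous. If $p=0$, then $c=hc=0$. If $w<pk$, its image under (1) vanishes, because $S_+^{\otimes p}$ starts in degree $p(k+1)$.

If $w=pk$, the map (1) is given on representatives by
$$\alpha\otimes f_1\otimes\dots\otimes f_p\longmapsto
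\sum dx^{j_p}\wedge\dots\wedge dx^{j_1}\wedge\alpha\otimes z_{j_1}f_1\otimes\dots\otimes z_{j_p}f_p .$$
This sends the alternating tensor $c$ to a symmetric tensor whose associated polynomial is a nonzero multiple of $hc$. So the image vanishes in this case too.

Consequently $c=db$, where $b\in A$ has $p$ factors $e$ and multi-index length $w-1<pk$. Such a $b$ belongs to $C$. ∎

### 2.2 A homotopy on $J^k$

**Lemma 6.** There is a linear differential operator $R$ on the $n$-forms on $J^k$ such that $hR\rho=h\rho$ for all $\rho$, and $dR\rho=0$ whenever $h\rho$ is null.

*Proof.* Give $dx^i$ weight $1$ and $e^\sigma_I$ weight $k+1-|I|$. The spans of the monomials of weight $\ge l$ form a finite decreasing filtration. It is independent of the chart, because for each $j<k$ the span of the $\theta^\sigma_I$ with $|I|\le j$ is.

For homogeneous $a\in A$ we have $d(fa)=f\,da+df\wedge a$. The first term has the weight of $a$, and the second has higher weight. Thus $d$ induces a bundle map $\delta$ on $\operatorname{gr}\mathcal C$, given in each chart by the differential of $C$. It has constant rank and is exact in degree $n$ by Lemma 5.

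Choose complements to its kernels and images, and split the filtrations. This gives filtration-preserving bundle maps
$$\mathcal C^{n+1}\xrightarrow{\kappa}\mathcal C^n\xrightarrow{\kappa}\mathcal C^{n-1}$$
with $\delta\kappa+\kappa\delta=1$ on $\operatorname{gr}\mathcal C^n$. The operator $Z=1-d\kappa-\kappa d$ on sections of $\mathcal C^n$ raises the filtration, so $Z^l=0$ for some $l$.

For a contact $n$-form $\nu$ we have $(1-d\kappa)d\nu=dZ\nu$. Hence
$$(1-d\kappa)^l d\nu=0.\tag{2}$$

Every $(n+1)$-form is contact, so $R=(1-\kappa d)^l$ is defined on all $n$-forms. It satisfies $hR=h$ and $dR=(1-d\kappa)^ld$. If $h\rho$ is null, (K) gives locally $\rho=d\eta+\nu$ with $\nu$ contact on $J^k$. Then $dR\rho=0$ by (2). ∎

### 2.3 Extension to all Lagrangians

Choose a complement $\mathcal H$ of $\mathcal C^n$ in $\Lambda^nT^*J^k$. By (K), each null $\lambda\in\mathcal L^r$ is locally $h\rho$ for a section $\rho$ of $\mathcal H$. This section is unique, hence global.

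In a chart, write a point of $J^r$ as $(y,v)$, where $y\in J^k$ and $v$ lists the derivatives of order $r$. For a section $\rho$ of $\mathcal H$,
$$h\rho=L\omega,\qquad L=\sum_{|\gamma|\le n}L_\gamma(y)v^\gamma .$$
Since $h$ is pointwise injective on $\mathcal H$, the components of $\rho$ are linear combinations of the $L_\gamma$ with smooth coefficients. Thus $R\rho$ is linear in finitely many derivatives $\partial_y^\beta L_\gamma$. Taylor's formula gives
$$\partial_y^\beta L_\gamma=\sum_{|\epsilon|\le n}\frac{(-v)^\epsilon}{\gamma!\,\epsilon!}\,\partial_v^{\gamma+\epsilon}\partial_y^\beta L(y,v).$$

The right side makes sense for every smooth $L$. Substitute it into the expression for $R\rho$, and add the resulting local operators using a partition of unity on $Y$.

We obtain a linear differential operator $Q$ from $\mathcal L^r$ to forms on $J^r$ that are horizontal over $J^k$. It satisfies $Qh\rho=R\rho$ for sections $\rho$ of $\mathcal H$. Replacing $Q\lambda$ by $Q\lambda+\lambda-hQ\lambda$ preserves these properties and ensures $hQ\lambda=\lambda$.

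It remains to impose the Lepage condition. Locally,
$$\varepsilon:=(dQ\lambda)_1=d_V\lambda+d_H(Q\lambda)_1=\sum_{|I|\le r}a^I_\sigma\,\theta^\sigma_I\wedge\omega .$$
Here $a^I_\sigma$ has order $\le r$ if $|I|=r$, and order $\le r+1$ otherwise. In particular it has order $\le 2r-|I|$. This bound is preserved by the integration by parts
$$a\,\theta^\sigma_{Jj}\wedge\omega+d_H(a\,\theta^\sigma_J\wedge\omega_j)=-(D_ja)\,\theta^\sigma_J\wedge\omega .$$

Take a partition of unity $\{\chi\}$ on $Y$ subordinate to fibred charts. Integrate each $\chi\varepsilon$ by parts in a fixed order, and add the results. This gives $\tau(\varepsilon)\in\Omega^{1,n-1}$, linear and differential in $\varepsilon$, such that $\varepsilon+d_H\tau(\varepsilon)$ involves no $\theta^\sigma_I$ with $|I|>0$. The form $\tau(\varepsilon)$ has order $\le2r-1$ and involves only the $\theta^\sigma_J$ with $|J|\le r-1$.

Put
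$$\Phi(\lambda)=Q\lambda+\tau\big((dQ\lambda)_1\big).$$
Part 1 follows. If $\lambda$ is null, then $Q\lambda=R\rho$ is a closed form on $J^{r-1}$, and so $\Phi(\lambda)=Q\lambda$. Conversely, $d\Phi(\lambda)=0$ implies $E(\lambda)=0$.

For optimality, a form $\rho$ of order $\le s$ has $h\rho$ and $(d\rho)_1$ of order $\le s+1$. Let $\chi$ be a bump function in a chart. The Euler–Lagrange form of $\chi(D_1^ru^1)^2\omega$ has order exactly $2r$. The null Lagrangian $D_1(\chi D_1^{r-1}u^1)\,\omega$ has order exactly $r$. ∎

## 3. Proofs of Theorems 2 and 3

### 3.1 Preliminaries

**Reduction to $n=2$.** Jets of sections independent of $x^3,\dots,x^n$ form a submanifold $J^sY_2\times\mathbb R^{n-2}\subset J^sY_n$. Let $\rho$ be an $n$-form invariant under translations in $x^3,\dots,x^n$. Its restriction to this submanifold is
$$\rho^\flat\wedge dx^3\wedge\dots\wedge dx^n+(\text{terms missing one of }dx^3,\dots,dx^n),$$
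where $\rho^\flat$ is a 2-form on $J^sY_2$. The map $\rho\mapsto\rho^\flat$ preserves closedness. It commutes with $h$ and with automorphisms of $Y_2$, extended by the identity.

A Lagrangian $L\,dx^1\wedge dx^2$ on $Y_2$ gives the translation-invariant Lagrangian $L\omega$ on $Y_n$, which is null if the original one is. An assignment on $Y_n$ as in Theorem 2 or 3 therefore induces one on $Y_2$.

So it suffices to prove the negative statements for $n=2$. There we write $x,y$ for $x^1,x^2$, and $u,\theta$ for $u^1,\theta^1$.

**Lemma 7.** Over any open subset of a jet space, the following hold.

1. $d_H$ is injective on $\Omega^{p,0}$ for $p\ge1$. In particular, a closed contact 1-form is zero.
2. On $Y_2$, a closed contact 2-form $\beta$ equals $d\nu$ for some $\nu\in\Omega^{1,0}$.

If the form $\beta$ in part 2 is defined on all of $J^kY_2$, then $\nu=\sum_{|I|<k}a^I_\sigma\theta^\sigma_I$ with functions $a^I_\sigma$ on $J^kY_2$.

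*Proof.* Identify $\theta^\sigma_I$ with $z^I$ as in Lemma 5. On the terms of highest degree in $z$, the derivative $D_j$ acts as multiplication by the sum of the $p$ copies of $z_j$. This multiplication is injective, which proves part 1.

For part 2, write $\beta_1=dx\wedge\phi+dy\wedge\psi$. The equation $d_H\beta_1=0$ says $D_x\psi=D_y\phi$. The top-degree part of $(\phi,\psi)$ is therefore $(z_1\zeta,z_2\zeta)$ for some $\zeta\in\Omega^{1,0}$. Subtracting $d_H\zeta$ and repeating gives $\beta_1=d_H\nu$. Then $\beta-d\nu$ is a closed element of $\Omega^{2,0}$, and vanishes by part 1.

If $\beta$ is defined on $J^k$, this procedure uses only the $\theta^\sigma_I$ with $|I|<k$. Contracting $d\nu=\beta$ with $\partial/\partial u^\tau_K$ for $|K|>k$ gives $\partial a^I_\sigma/\partial u^\tau_K=0$. ∎

### 3.2 Proof of Theorem 2

*Positive cases.* A closed representative exists by Theorem 1. It is unique for $r=1$ by [1], and for $n=1$ by Lemma 7(1).

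Let $(r,m)=(2,1)$. Then $J^1$ is a contact manifold, and we use the standard normalization by effective forms [14, 15, 16]:
$$\theta\wedge d\theta\wedge\rho=0.$$
This condition is independent of the chart. We show that it selects exactly one closed representative.

Given a closed representative $\rho$, the Lefschetz decomposition on $\ker\theta$ reads $\rho=\rho'+d\theta\wedge\gamma$ with $\rho'$ primitive. Locally, $\rho-d(\theta\wedge\gamma)$ is then a normalized closed representative.

Let $\beta$ be the difference of two normalized closed representatives. At each point, its part not involving $\theta$ is a closed element of $C^n$, hence a multiple of $d\theta$ by Lemma 5. This part is also primitive, so it vanishes. Thus $\beta=\theta\wedge\gamma'$.

Closedness gives $d\theta\wedge\gamma'=0$ on $\ker\theta$. Since $\gamma'$ has degree $n-1$, it vanishes on $\ker\theta$, and $\beta=0$. The local normalized forms therefore glue to a unique global one, which is natural.

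*Negative cases.* Take $n=2$ and $k=r-1\ge1$. Put
$$P=\frac{x^{k+1}+y^{k+1}}{(k+1)!}.$$
If $k\ge2$, let $W$ be the prolongation of $P\,\partial_u$. If $k=1$ and $m\ge2$, write $v=u^2$ and let $W$ be the prolongation of $P\,\partial_v$. Define a closed form $\rho$ on $J^k$ and a multi-index $J$ as follows.

| Case | $\rho$ | $J$ |
|---|---|---|
| $k=1$, $m\ge2$ | $dv_x\wedge du_x+dv_y\wedge du_y$ | $(0,0)$ |
| $k=2$ | $du_{xx}\wedge(du_x-u_{xx}dx)+du_{yy}\wedge(du_y-u_{yy}dy)$ | $(0,0)$ |
| $k\ge3$ | $du_{(k,0)}\wedge du_{(k-1,1)}+du_{(0,k)}\wedge du_{(k-2,2)}$ | $(k-2,1)$ |

In each case the Lie derivative is
$$\mathcal L_W\rho=dx\wedge du_{Jx}+dy\wedge du_{Jy}=d\theta_J.$$
Hence the null Lagrangian $\lambda=h\rho$ is invariant under the flow of $W$.

A natural assignment would give a closed $W$-invariant form $\rho'$ on $J^k$ with $h\rho'=\lambda$. By Lemma 7, $\rho'=\rho+d\nu$, where $\nu=\sum a^I_\sigma\theta^\sigma_I$ has coefficients on $J^k$.

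Invariance says that the contact 1-form $\theta_J+\mathcal L_W\nu$ is closed, hence zero. Since $\mathcal L_W\theta^\sigma_I=0$, we get $W(a^J_1)=-1$. This is impossible, because $W$ vanishes on $J^k$ over $x=y=0$. ∎

### 3.3 Proof of Theorem 3

Suppose $\Phi$ exists, and take $n=2$. Let
$$V_0=\partial_u,\qquad V_1=x\,\partial_u+\partial_{u_x}$$
be the commuting prolonged generators of $u\mapsto u+t$ and $u\mapsto u+tx$. For $L$ vanishing at $o$, define
$$F(L)=\Phi((1+L)\omega)_o(V_0,V_1).$$
We compute the derivative of $F$ at $0$ in the direction $u_yu_{xx}$ in two ways.

*Step 1: the closure property gives $F(c\,u_yu_{xx})=-c$.* Put
$$\eta=\tfrac12u_x^2\,dx+u_xu_y\,dy.$$
Then $hd\eta=u_yu_{xx}\,\omega$. So $\lambda=(1+c\,u_yu_{xx})\omega$ is null, and it is invariant under $V_0$ and $V_1$. Hence $\rho=\Phi(\lambda)$ is closed and invariant under both fields. By Lemma 7,
$$\rho=\omega+d(c\eta+\nu),\qquad \nu\in\Omega^{1,0}.$$

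We have $\mathcal L_{V_0}\eta=0$ and $\mathcal L_{V_1}\eta=du-\theta$. Invariance of $\rho$ and Lemma 7(1) give
$$\mathcal L_{V_0}\nu=0,\qquad \mathcal L_{V_1}\nu=c\,\theta .$$
The fields commute, and $\eta(V_0)=\eta(V_1)=0$. Therefore
$$\rho(V_0,V_1)=V_0(\nu(V_1))-V_1(\nu(V_0))=-c\,\theta(V_0)=-c .$$

*Step 2: equivariance makes the derivative zero.* The shears
$$g_{a,b}:\ y\mapsto y-ax-bx^2,$$
with all other coordinates of $Y_2$ fixed, form a group. They preserve $\omega$, $o$, $V_0$ and $V_1$. Hence $F(g_{a,b}^*L)=F(L)$. The chain rule gives
$$g_{a,b}^*u_{xx}=u_{xx}+2(a+2bx)u_{xy}+2b\,u_y+(a+2bx)^2u_{yy}.$$

The pull-backs of $u_{xx}^2$ and $xu_{xx}^2$ therefore span a finite-dimensional invariant space $U$. By condition 3, $F|_U$ has a differential $\ell$ at $0$. This linear functional is invariant under the shears, so it annihilates
$$\partial_b\big|_{0}\,g_{0,b}^*(u_{xx}^2)=8x\,u_{xx}u_{xy}+4u_yu_{xx}$$
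and
$$\partial_a\big|_{0}\,g_{a,0}^*(xu_{xx}^2)=4x\,u_{xx}u_{xy}.$$
Thus $u_yu_{xx}\in U$ and $\ell(u_yu_{xx})=0$. Step 1 gives $\ell(u_yu_{xx})=-1$, a contradiction. ∎

## 4. Proof of Theorem 4

### 4.1 The formula

We use the classical map from differential forms to Alexander–Spanier cochains, with simplices defined by centres of mass as in [17].

For nearby points $x_0,\dots,x_p\in X$ and barycentric coordinates $t_a$, solve
$$\sum t_a\exp_y^{-1}(x_a)=0$$
for $y$. By the implicit function theorem, this defines a smooth simplex with these vertices, compatibly with faces and permutations.

For a $p$-form $\alpha$, let $c_\alpha(x_0,\dots,x_p)$ be its integral over this simplex. This function is smooth near the diagonal and alternating. Stokes' theorem gives
$$c_{d\beta}(x_0,\dots,x_p)=\sum_{a=0}^p(-1)^a c_\beta(x_0,\dots,\widehat{x_a},\dots,x_p).\tag{3}$$

Let $\gamma$ be a local section, and let $\xi=(\xi_1,\dots,\xi_p)$ be vertical vector fields along it. For a function $f(x_0,\dots,x_p)$, define in a fibred chart
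$$B_p(f;\xi)(x)=\sum\frac{\partial^pL}{\partial u^{\sigma_1}_{I_1}\cdots\partial u^{\sigma_p}_{I_p}}(j^r_x\gamma)\;
\partial_{x_1}^{I_1}\cdots\partial_{x_p}^{I_p}\Big[f(x,x_1,\dots,x_p)\prod_{a}\xi_a^{\sigma_a}(x_a)\Big]_{x_a=x}\,\omega .\tag{4}$$

For $\rho\in\Omega^{p,q}$, let $\rho[\xi]$ be the $q$-form on $X$ obtained by inserting the prolonged $\xi_a$ in the first $p$ arguments and pulling back along the prolongation of $\gamma$.

Define $\Delta(\lambda)=\sum_{p=0}^n\Delta_p$, with $\Delta_p\in\Omega^{p,n-p}$, by requiring
$$\int\alpha\wedge\Delta_p[\xi]=\int B_p(c_\alpha;\xi)\tag{5}$$
for all $\gamma$, all $\xi$, and all $p$-forms $\alpha$ with small compact support.

The integrand on the right is a linear differential expression in $\alpha$, and it is alternating in the $\xi_a$. Integration by parts therefore determines a unique $\Delta_p$, and $\Delta_0=\lambda$.

*Independence of the chart.* Fix $x$. Only a finite jet of $c_\alpha(x,\cdot)$ enters (4). Since this function is alternating, we may replace it by a linear combination of determinants $\det(\phi_b(x_a))$.

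For $f=\prod_{a=1}^p\phi_a(x_a)$, expression (4) is the derivative $\partial_{t_1}\cdots\partial_{t_p}|_{t=0}$ of $\lambda$ evaluated on the sections
$$y\longmapsto\Gamma\big(y;t_1\phi_1(y),\dots,t_p\phi_p(y)\big),\qquad \Gamma(y;\tau)=\gamma(y)+\sum\tau_a\xi_a(y).$$
This description does not involve base coordinates. A change of fibre coordinates changes $\Gamma$ by $O(|\tau|^2)$. By the chain rule, each resulting extra term depends on some pair $\phi_a,\phi_b$ only through the product $\phi_a\phi_b$. Such terms disappear on alternation.

Hence $\Delta$ is globally defined and has the stated equivariance.

*The Lepage and closure properties.* In a chart, regard the $\xi_a$ as functions of $x$ alone. Then
$$(d\Delta)_p[\xi]=(-1)^p\,d(\Delta_p[\xi])+\sum_{a=1}^p(-1)^{a-1}\partial_{\xi_a}\Delta_{p-1}[\xi_1,\dots,\widehat{\xi_a},\dots,\xi_p],$$
where $\partial_{\xi_a}$ varies $\gamma$ in the direction $\xi_a$. This holds for $1\le p\le n+1$, with $\Delta_{n+1}=0$.

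Pair this identity with a compactly supported $(p-1)$-form $\beta$. The first term gives $\int B_p(c_{d\beta};\xi)$. The other terms cancel the faces $a\ge1$ in (3). What remains is
$$\int\beta\wedge(d\Delta)_p[\xi]=\int B_p\big(c_\beta(x_1,\dots,x_p);\xi\big).\tag{6}$$
For $p=1$ the right side is the first variation $\int\beta E_\sigma\xi_1^\sigma\,\omega$. Thus $(d\Delta)_1=E(\lambda)$.

Now let $\lambda$ be null. If $f=\prod_{a=1}^p\phi_a(x_a)$ with compactly supported $\phi_a$, then $\int B_p(f;\xi)$ is a $p$-th variation of the action, so it vanishes. By density of sums of such products, it vanishes for every compactly supported $f(x_1,\dots,x_p)$. Near the diagonal, $c_\beta$ agrees with such a function. So (6) gives $d\Delta(\lambda)=0$. This proves part 1.

### 4.2 Uniqueness

Let $\Psi$ be the difference of two operators as in part 2. Then $\Psi_0=0$. Assume $\Psi_{p-1}=0$, where $1\le p\le n$. We show that $\Psi_p=0$.

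Let $\mathcal P_p$ be the space of Lagrangians of any order that are polynomial in all coordinates and homogeneous of degree $p$ in the $u^\sigma_I$. Put $\mathcal P^r_p=\mathcal P_p\cap\mathcal L^r$. Let $T^{p,q}$ be the fibre of $\Omega^{p,q}$ at $o$.

The group $G$ is transitive on each jet space and contains the scalings of $u$. Therefore a $G$-equivariant linear differential operator $\mathcal L^r\to\Omega^{p,q}$ is determined by the $GL_n$-map $\mathcal P_p^r\to T^{p,q}$ obtained by evaluation at $o$.

We use the following weight observation.

**(W)** *Suppose a $GL_n$-submodule of $\mathcal P_p$ is generated by monomials containing derivatives only in the directions $x^1,\dots,x^l$. Then every $GL_n$-map from it to $T^{p,q}$ with $q<n-l$ is zero.*

Indeed, because of the factor $\omega$, such a monomial has positive weight under the scaling of each $x^j$ with $j>l$. A basis element of $T^{p,q}$ with that property must contain all of $dx^{l+1},\dots,dx^n$.

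Powers of directional derivatives span the constant-coefficient differential operators. Also, any $p$ directions can be moved by $GL_n$ into the span of the first $p$ axes. So (W) applies to $\mathcal P^r_p$ with $l=p$. In the same way it applies to $\sum_\sigma u^\sigma\mathcal P_{p-1}$ with $l=p-1$.

*Step 1: $\Psi_p$ vanishes on null Lagrangians.* We use the usual vertical endomorphisms [8, 9]. Let $\mathsf S^i$ be the derivation that kills functions and the $dx^j$, and satisfies $\mathsf S^i\theta^\sigma_I=I_i\,\theta^\sigma_{I-1_i}$. Let $\iota_i$ be contraction with $D_i$. Put
$$\mathsf k=\sum\iota_i\mathsf S^i,\qquad \mathsf n=\sum D_i\mathsf S^i .$$
On $\Omega^{p,q}$ we have $[\mathsf S^i,D_j]=p\,\delta^i_j$. Hence
$$\mathsf k d_H+d_H\mathsf k=\mathsf n+p(n-q),\qquad \mathsf S^j\mathsf n=(\mathsf n+p)\mathsf S^j.\tag{7}$$

The operator $\mathsf k$ is $G$-equivariant, so (W) gives $\mathsf k\Psi_p=0$. For null $\lambda$ we also have $d_H\Psi_p(\lambda)=-d_V\Psi_{p-1}(\lambda)=0$. Thus $(\mathsf n+p^2)\Psi_p(\lambda)=0$.

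If $\Psi_p(\lambda)\ne0$, choose $J$ of maximal length such that $\zeta=\mathsf S^J\Psi_p(\lambda)\ne0$. Then $\mathsf n\zeta=0$, and (7) gives $(p^2+p|J|)\zeta=0$. This is a contradiction.

*Step 2: $\Psi_p=0$.* Let $\mathcal N\subset\mathcal P_p$ be the subspace of null Lagrangians. By Step 1, the map $\mathcal P^r_p\to T^{p,n-p}$ defined by $\Psi_p$ factors through a submodule of $\mathcal P_p/\mathcal N$. This quotient is a sum of finite-dimensional rational $GL_n$-modules. By complete reducibility, the map extends equivariantly to the whole quotient.

Integration by parts shows that $\sum_\sigma u^\sigma\mathcal P_{p-1}$ maps onto $\mathcal P_p/\mathcal N$. By (W) with $l=p-1$, the extension is zero. This proves part 2.

### 4.3 The exact order

For the flat connection,
$$c_\alpha(x,x+v_1,\dots,x+v_p)=\int_{\tau_a\ge0,\ \sum\tau_a\le1}\alpha_{x+\sum\tau_av_a}(v_1,\dots,v_p)\,d\tau .\tag{8}$$

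*Upper bound.* There are at most $pr$ derivatives with respect to $x_1,\dots,x_p$ in (4). In a nonzero term, $p$ of them fall on the arguments $v_1,\dots,v_p$ of $\alpha$ in (8). After integration by parts, $\Delta_p$ is a linear combination of terms
$$D_K(\partial^pL)\ \theta^{\sigma_1}_{J_1}\wedge\dots\wedge\theta^{\sigma_p}_{J_p}\wedge dx^{i_1}\wedge\dots\wedge dx^{i_{n-p}},
\qquad |K|+\sum|J_a|\le p(r-1),$$
where $\partial^pL$ denotes one of the partial derivatives of $L$ in (4).

In a nonzero term, at most $\min(m,p)$ of the $J_a$ are empty. Hence
$$|K|\le p(r-2)+\min(m,p),\qquad |J_a|\le p(r-2)+\min(m,p)+1.$$
The coefficient has order $\le r+|K|$, and $\theta^{\sigma_a}_{J_a}$ has order $|J_a|+1$. For $r\ge2$, both are at most $r+n(r-2)+\min(m,n)$.

*Lower bound.* Put $\mu=\min(m,n)$ and $\sigma_a=\min(a,\mu)$. Define
$$w_a=D_a^ru^{\sigma_a},\qquad L=\tfrac12w_1^2w_2\cdots w_n .$$
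Let $K$ be the multi-index with $K_a=r-1$ for $a\le\mu$ and $K_a=r-2$ for $a>\mu$. Then $|K|=n(r-2)+\mu$.

Take the section $\gamma$ with $\gamma^1=(x^1)^rx^K$ and all other components zero. Along it, $w_1$ is a nonzero multiple of $x^K$, and $w_2=\dots=w_n=0$. The only nonzero $n$-th derivative of $L$ along $\gamma$ is therefore $\partial_{w_1}\cdots\partial_{w_n}L=w_1$.

Write $\mathbf e_a$ for standard basis vectors. Choose $\xi_a=\mathbf e_a$ for $a\le\mu$, and $\xi_a=x^a\mathbf e_\mu$ for $a>\mu$. Then
$$\det\big(\xi_b^{\sigma_a}(x+t_a\mathbf e_a)\big)_{a,b}=\prod_{a>\mu}t_a .$$
For $\alpha=\phi\,\omega$, formulas (4) and (8) give
$$B_n(c_\alpha;\xi)=w_1\,\partial_{t_1}^r\cdots\partial_{t_n}^r\Big|_{t=0}
\Big[t_1\cdots t_n\prod_{a>\mu}t_a\int\phi\Big(x+\sum_b\tau_bt_b\mathbf e_b\Big)d\tau\Big]\omega
=c\,w_1\,\partial^K\phi\ \omega$$
with a constant $c>0$. Hence $\Delta_n[\xi]=\pm c\,\partial^Kw_1\ne0$ along $\gamma$.

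Along the zero section, $\Delta_n[\xi]=0$. The two sections have the same $(r+|K|-1)$-jet at the origin. So $\Delta(L\omega)$ has order at least $r+|K|=r+n(r-2)+\min(m,n)$. ∎
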